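\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pp}[1]{(\!(#1)\!)}
\newcommand{\jg}{[\![\gamma]\!]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\sg}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sw}{\mathscr{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oH}{\mathring{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diverge}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
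\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Stability of contact points]{Stability of contact points in 2D Stokes flow: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Tice showed that the capillary equilibrium of a two-dimensional Stokes fluid in an open vessel is exponentially stable, in a model where the contact points and the contact angles both move. Their theorem rests on a nonlinear energy method, on operator pencils for the Stokes system, and on a separate local existence theorem of Zheng and Tice. We give a short proof that needs none of these. The global solution is a fixed point built from the linearization at equilibrium, and the analysis at the corners reduces to Wirtinger's inequality. The proof covers all contact angles and the full range of weights. We also make explicit the regularity of the wall that the second-order norms in the theorem require.
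\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

A viscous incompressible fluid partly fills a planar vessel that is open at the top. Let $I=(-\ell,\ell)$. The vessel is a bounded connected open set $\mathcal V\subset\R^2$ that meets $\{x_2\ge0\}$ in the channel $I\times[0,L)$, and its boundary is $C^2$ except at $(\pm\ell,L)$. At time $t$ the fluid occupies
\[
\Omega(t)=(\mathcal V\cap\{x_2\le0\})\cup\{x_1\in I,\ 0<x_2<\zeta(x_1,t)\}.
\]
The graph of $\zeta$ is the free surface $\Sigma(t)$, and the rest of the boundary is the wetted wall $\Sigma_s(t)$.

We write $\sg u=\nabla u+\nabla u^T$, $S(P,u)=P\,\Id-\mu\sg u$ and $\fa(r)=r/\sqrt{1+r^2}$. On functions of $x_1$ a prime denotes $\p_1$. The velocity $u$, the pressure $P$ and the height $\zeta$ satisfy
\begin{equation}\label{eulerian}
\begin{cases}
\diverge S(P,u)=0,\quad \diverge u=0 &\text{in }\Omega(t)\\
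S(P,u)\nu=\big(g\zeta-\sigma\,\p_1\fa(\zeta')\big)\nu,\quad \dt\zeta=u_2-u_1\zeta' &\text{on }\Sigma(t)\\
(S(P,u)\nu-\beta u)\cdot\tau=0,\quad u\cdot\nu=0 &\text{on }\Sigma_s(t)\\
\sw(\dt\zeta)=\jg\mp\sigma\fa(\zeta') &\text{at }x_1=\pm\ell.
\end{cases}
\end{equation}
Here $\nu$ is the outer unit normal and $\tau=(-\nu_2,\nu_1)$. The constants $\mu,g,\sigma,\beta$ are positive, and $\abs{\jg}<\sigma$. The function $\sw$ is an increasing $C^2$ diffeomorphism of $\R$ with $\sw(0)=0$, and we set $\kappa=\sw'(0)>0$.

\subsection{Equilibrium state}

An equilibrium has $u=0$, a constant pressure $P_0$, and a height $\zeta_0$ with
\[
g\zeta_0-\sigma\,\p_1\fa(\zeta_0')=P_0\ \text{ in }I,\qquad \sigma\fa(\zeta_0'(\pm\ell))=\pm\jg .
\]
This is the classical capillary problem \cite{Finn}. As in \cite{GT}, we fix a solution $\zeta_0\in C^\infty(\bar I)$ with $m:=\min\zeta_0>0$ and $\zeta_0(\pm\ell)<L$, and we study flows with the same mass.

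Let $\Omega,\Sigma,\Sigma_s$ be the equilibrium domain, surface and wall. The domain $\Omega$ has two corners of the same opening $\omega\in(0,\pi)$. We write $d$ for the distance to the nearer corner and put
\[
\delta_\omega=\max\{0,2-\pi/\omega\}\in[0,1).
\]

\subsection{Discussion of the model}

The system \eqref{eulerian} combines Navier slip with a law that moves the contact point whenever the contact angle differs from its equilibrium value. For the physical basis of these conditions see Ren--E \cite{RenE}.

Guo--Tice \cite{GT} proved a priori estimates and exponential decay for \eqref{eulerian} near equilibrium. Zheng--Tice \cite{ZT} constructed the local solutions to which those estimates apply. They used an $\epsilon$-regularization, a Galerkin scheme with a time-dependent basis, a contraction argument and estimates uniform in $\epsilon$. To our knowledge these two papers together form the only existing proof of global well-posedness for \eqref{eulerian}.

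The energy method of \cite{GT} has since been extended to the Navier--Stokes equations by Guo--Tice \cite{GTNS} and Guo--Tice--Wu--Yang--Zheng \cite{GTWYZ}, to drops by Tice--Wu \cite{TW} and Yang \cite{Yang}, and to three dimensions by Guo--Tice--Yang \cite{GTY}. Bocchi--Castro--Gancedo \cite{BCG} obtained global estimates for the Muskat problem with contact points. Gnann--Kn\"upfer--Lam--Masmoudi--Sauer \cite{GKLMS} proved local well-posedness for Stokes flow in a wedge with a small fixed angle.

The purpose of this paper is to prove the main theorems of \cite{GT}, with existence and uniqueness included, by a more elementary argument.

\subsection{Reformulation and perturbation}

We use the coordinates of \cite{GT}. Let $E$ be any extension operator that is bounded from $H^s(I)$ to $H^s(\R)$ for $0\le s\le3$. Let $\mathcal P$ be the Poisson extension to the lower half-plane. Fix $\phi\in C^\infty(\R)$ with $\phi(r)=0$ for $r\le m/4$ and $\phi(r)=r$ for $r\ge m/2$. For a function $\theta$ on $I$ define the vertical vector field
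\begin{equation}\label{lift}
\Gamma\theta(x)=\frac{\phi(x_2)}{\zeta_0(x_1)}\,(\mathcal PE\theta)(x_1,x_2-\zeta_0(x_1))\,e_2 .
\end{equation}
It is zero for $x_2\le m/4$, is tangent to $\Sigma_s$, and equals $\theta e_2$ on $\Sigma$.

Write $\zeta=\zeta_0+\eta$ and $P=P_0+p$, so that $\int_I\eta=0$. For small $\eta$ the map $\Phi(x)=x+\Gamma\eta(x)$ takes $\Omega$ onto $\Omega(t)$. Set
\[
J=\det\nabla\Phi,\quad \A=(\nabla\Phi)^{-T},\quad \N=(-\zeta',1),\quad \N_0=(-\zeta_0',1),\quad
\CC(\eta)=\sigma\fa(\zeta_0'+\eta')-\sigma\fa(\zeta_0').
\]
A subscript $\A$ on an operator means that $\p_i$ is replaced by $\A_{ij}\p_j$. After composition with $\Phi$, the system \eqref{eulerian} becomes
\begin{equation}\label{geometric}
\begin{cases}
\diverge_\A S_\A(p,u)=0,\quad \diverge_\A u=0 &\text{in }\Omega\\
S_\A(p,u)\N=(g\eta-\p_1\CC(\eta))\N,\quad \dt\eta=u\cdot\N &\text{on }\Sigma\\
(S_\A(p,u)\nu-\beta u)\cdot\tau=0,\quad u\cdot\nu=0 &\text{on }\Sigma_s\\
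\sw(\dt\eta)=\mp\CC(\eta) &\text{at }x_1=\pm\ell.
\end{cases}
\end{equation}

\section{Main results and discussion}

\subsection{Main results}

Let $\norm{\cdot}_s$ denote the $H^s$ norm. The weighted space $W^j_\delta$ has the norm
\[
\norm{f}_{W^j_\delta}^2=\sum_{\abs\alpha\le j}\norm{d^\delta\p^\alpha f}_0^2,
\]
and $W^{j-1/2}_\delta$ is its trace space with the quotient norm. Put $[f,h]_\ell=\kappa\sum_\pm f(\pm\ell)h(\pm\ell)$ and $[f]_\ell^2=[f,f]_\ell$. The energy and dissipation are
\begin{align*}
\E&=\sum_{j=0}^2\norm{\dt^j\eta}_1^2+\norm{\eta}_{W^{5/2}_\delta}^2+\norm{u}_{W^2_\delta}^2+\norm{p}_{W^1_\delta}^2
+\norm{\dt\eta}_{3/2}^2+\norm{\dt u}_1^2+\norm{\dt p}_0^2,\\
\D&=\sum_{j=0}^2\Big(\norm{\dt^ju}_1^2+\norm{\dt^ju}_{L^2(\Sigma_s)}^2+[\dt^{j+1}\eta]_\ell^2+\norm{\dt^jp}_0^2+\norm{\dt^j\eta}_{3/2}^2\Big)\\
&\quad+\sum_{j=0}^1\Big(\norm{\dt^j\eta}_{W^{5/2}_\delta}^2+\norm{\dt^ju}_{W^2_\delta}^2+\norm{\dt^jp}_{W^1_\delta}^2\Big)+\norm{\dt^3\eta}_{W^{1/2}_\delta}^2 .
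\end{align*}
The term $[\dt^{j+1}\eta]_\ell$ measures the time derivatives of $\eta(\pm\ell,t)$. It is written $[\dt^ju\cdot\N]_\ell$ in \cite{GT}, which is the same because $u_1=0$ on the vertical walls. The condition $\int_I\eta=0$ fixes the additive constant in $p$, so we do not normalize $p$ and we estimate its full norm.

\begin{remark}[The wall]\label{wall}
Call a point of $\Sigma_s$ \emph{regular} if the curvature of the wall is in $H^{1/2}$ near it. Every point of a $C^3$ wall is regular. If $u$ is $H^2$ near a wall point and does not vanish there, then $\tau=\pm u/\abs u$ is $H^{3/2}$ nearby, so the point is regular; compare \cite{BS}. Thus $\norm u_{W^2_\delta(\Omega)}$ is infinite as soon as the fluid slips past an irregular point, and the absence of such points is a tacit hypothesis in \cite{GT}.

To treat every $C^2$ vessel, we fix an open set $\Omega'$ with $\Omega\cap\{x_2>m/8\}\subseteq\Omega'\subseteq\Omega$ whose closure contains no irregular point. The weighted norms of $\dt^ju$ and $\dt^jp$ in $\E$ and $\D$ are taken over $\Omega'$, and all other bulk norms over $\Omega$. If all wall points are regular we take $\Omega'=\Omega$, and then $\E$ and $\D$ are those of \cite{GT}.
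\end{remark}

A \emph{solution} on $[0,T]$ is a triple with $\sup_{[0,T]}\E+\int_0^T\D<\infty$ that satisfies \eqref{geometric} and $\int_I\eta=0$. \emph{Initial data} are values of $u,\dt u,p,\dt p,\eta,\dt\eta,\dt^2\eta$ at $t=0$, that is, of the quantities in $\E(0)$. They are \emph{compatible} if the equations, in the weak form \eqref{constraints}--\eqref{weak}, hold at $t=0$ together with their formal first time derivative. Compatibility is implicit in the meaning of $\E(0)$ in \cite{GT} and is explicit in \cite{ZT}. We check in Section \ref{sec_apriori} that it is necessary.

\begin{thm}\label{main_apriori}
Let $\omega\in(0,\pi)$ and $\delta\in(\delta_\omega,1)$. There are universal constants $\gamma,\lambda,C>0$ such that every solution of \eqref{geometric} on $[0,T]$ with $\E(0)\le\gamma$ satisfies
\begin{equation}\label{main_est}
\sup_{0\le t\le T}e^{\lambda t}\E(t)+\int_0^Te^{\lambda t}\D(t)\,dt\le C\E(0).
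\end{equation}
\end{thm}

\begin{thm}\label{main_gwp}
Let $\omega,\delta,\gamma,\lambda,C$ be as in Theorem \ref{main_apriori}. For all compatible initial data with $\E(0)\le\gamma$, the system \eqref{geometric} has a unique global solution. It satisfies \eqref{main_est} with $T=\infty$.
\end{thm}

Both proofs are completed in Section \ref{sec_main}. The quantity shown to decay in \cite{GT} is
\[
\sum_{j=0}^2\norm{\dt^j\eta}_1^2+\norm u_1^2+\norm{u\cdot\tau}_{L^2(\Sigma_s)}^2+[u\cdot\N]_\ell^2+\norm p_0^2,
\]
and it is bounded by $C\E$. Hence the two theorems contain Theorems 2.1 and 2.2 of \cite{GT}, read as in Remark \ref{wall}.

\subsection{Sketch of proof and summary of methods}

We write the problem as $\LL z=Q(z)$, where $\LL$ is the linearization at equilibrium and $Q$ vanishes to second order. We then solve it on $[0,\infty)$ in one step. Four observations make this possible.

\textbf{The slope space:} The nonlinear part of the surface tension acts on a test function $\theta$ through an integral $\int_If\theta'$. The bound $f\in H^{1/2}$ provided by $\D$ just fails to control this integral by the dissipation of $\theta$. This is the reason for the energy corrections in \cite{GT} and for the regularization in \cite{ZT}. However, the equation places the slope $\eta'$ in a slightly smaller space $Z$, defined as the set of $f$ for which the integral is controlled. We show that $Z$ is stable under multiplication by the coefficients that occur. The nonlinear surface tension is then an ordinary small forcing term.

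\textbf{Elliptic estimates:} In terms of the stream function, the Stokes problem with slip conditions splits into two Dirichlet problems for the Laplacian. Weighted estimates for these follow from Wirtinger's inequality on arcs around a corner, whose constant $\pi/\omega$ gives the threshold $\delta_\omega$. Only the equilibrium domain is involved.

\textbf{Nonlinear terms:} Every quantity is measured in a strong and a weak norm, and the time derivatives of $Q(z)$ never require the product of two weak factors. A table of four products and the chain rule therefore replace the term-by-term estimates in Sections 6 and 7 of \cite{GT}.

\textbf{Global solutions:} We prescribe only $\dt^2\eta(0)$, solve the twice differentiated linear problem, and integrate twice from $t=\infty$. No compatibility conditions arise in this linear problem. A stationary estimate shows afterwards that the fixed point attains the remaining data.

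Several ingredients come from earlier work. The weak formulation, the count of time derivatives, and the recovery of $p$ and $\eta\in H^{3/2}$ by suitable test functions are from \cite{GT}. Beale \cite{Beale} transformed the velocity so as to make the constraints linear and built global viscous surface waves from a linear theory. Integration from infinity is the Lyapunov--Perron device. The splitting into Dirichlet problems is known for hinged plates \cite{NS}, and related reductions for slip conditions appear in \cite{BS,KSW}. Lemma \ref{dirichlet} is a case of Kondrat'ev's theory \cite{Kon}, proved by the classical Hardy--Wirtinger method \cite{BK}. No estimate from \cite{GT} or \cite{ZT} is used.

\subsection{Plan of paper}

Section \ref{sec_weak} introduces the spaces and the weak formulation. Sections \ref{sec_basic} and \ref{sec_elliptic} treat the linear problem in the weak and strong norms. Section \ref{sec_nonlin} estimates $Q$, and Section \ref{sec_main} proves the theorems. The appendices contain the facts we need about weighted spaces, the extension $\Gamma$, and walls that are not $C^3$.

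\subsection{Notation and terminology}

A constant is universal if it depends only on the vessel, the equilibrium, the physical parameters and the choices of $\delta,E,\phi,\Omega'$. We write $a\ls b$ if $a\le Cb$ with $C$ universal. Repeated indices are summed, and $(\nabla w)_{ij}=\p_jw_i$. Functions on $\Sigma$ are identified with functions on $I$, and functions on $\p I$ with vectors in $\R^2$. The mean-zero subspace of $H^1(I)$ is $\oH^1$.

We fix $\delta\in(\delta_\omega,1)$ and $1<q<2/(1+\delta)$. Near a corner, $\Omega$ is a quadrant in the coordinates $\xi_1=\ell-\abs{x_1}$ and $\xi_2=\zeta_0(x_1)-x_2$. There the function $\Theta=\xi_1/(\xi_1+\xi_2)$ satisfies
\begin{equation}\label{Theta}
\Theta=1\text{ on }\Sigma,\qquad\Theta=0\text{ on }\Sigma_s,\qquad\abs{\nabla^j\Theta}\ls d^{-j}\quad(0\le j\le3).
\end{equation}

\section{Weak formulation}\label{sec_weak}

\subsection{Some spaces and bilinear forms}

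For $\theta\in H^1(I)$ put $\norm\theta_*^2=\norm\theta_{1/2}^2+[\theta]_\ell^2$. The \emph{slope space} $Z$ consists of the $f\in L^2(I)$ for which
\[
\norm f_Z:=\sup\Big\{\int_If\theta' : \theta\in H^1(I),\ \norm\theta_*\le1\Big\}<\infty .
\]
It can be identified with the sum of the Lions--Magenes space $H^{1/2}_{00}(I)$ and the affine functions, but we only need the following.

\begin{lem}\label{slope}
The space $Z$ is a separable Hilbert space, $W^{1,q}(I)\hookrightarrow Z\hookrightarrow H^{1/2}(I)$, and
\begin{equation}\label{Z_mult}
\norm{cf}_Z\ls\norm c_{W^{1,q}}\norm f_Z .
\end{equation}
\end{lem}

\begin{proof}
Choosing $\theta$ to be a primitive of $f$ gives $\norm f_0\ls\norm f_Z$, so $Z$ is complete. It is isometric to a subspace of the dual of $(H^1,\norm\cdot_*)$, and hence it is a separable Hilbert space. Testing with $\theta\in C_c^\infty(I)$ and applying Hahn--Banach, we extend $f'$ to an element of $H^{-1/2}(\R)$ of norm $\ls\norm f_Z$. Thus $\norm f_{1/2}\ls\norm f_Z$.

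By density it suffices to prove \eqref{Z_mult} for smooth $c$. We have
\[
\int_Icf\theta'=\int_If(c\theta)'-\int_Ic'f\theta .
\]
The space $W^{1,q}(I)$ embeds in $H^s(I)$ for some $s>1/2$, so $\norm{c\theta}_*\ls\norm c_{W^{1,q}}\norm\theta_*$. This bounds the first term on the right. The second is $\ls\norm{c'}_{L^q}\norm f_{1/2}\norm\theta_{1/2}$, because $H^{1/2}(I)$ embeds in every $L^r$ with $r<\infty$. Finally $1\in Z$, so \eqref{Z_mult} gives $W^{1,q}\hookrightarrow Z$.
\end{proof}

For $w\in H^1(\Omega;\R^2)$ write $w_\Sigma=w|_\Sigma\cdot\N_0\in H^{1/2}(I)$. The space of test functions is
\[
\T=\{w\in H^1(\Omega;\R^2): w\cdot\nu=0\text{ on }\Sigma_s,\ w_\Sigma\in H^1(I)\},\qquad\norm w_\T^2=\norm w_1^2+[w_\Sigma]_\ell^2 .
\]
This norm does not include $\norm{w_\Sigma}_1$. For $\theta\in H^1(I)$ we have $\Gamma\theta\in\T$, $(\Gamma\theta)_\Sigma=\theta$ and $\norm{\Gamma\theta}_\T\ls\norm\theta_*$.

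The unknown is $z=(v,p,\eta,y)$, where $y\in\R^2$ stands for the velocities of the contact points. It is subject to
\begin{equation}\label{static}
\diverge v=0,\qquad v\cdot\nu=0\text{ on }\Sigma_s,\qquad\int_I\eta=0 .
\end{equation}
Let $X_0$ and $X_1$ be the Hilbert spaces of such $z$ with the norms
\begin{align*}
\norm z_{X_0}^2&=\norm v_1^2+\norm p_0^2+\norm{\eta'}_Z^2+\abs y^2,\\
\norm z_{X_1}^2&=\norm v_1^2+\norm p_0^2+\norm v_{W^2_\delta(\Omega')}^2+\norm p_{W^1_\delta(\Omega')}^2+\norm\eta_{W^{5/2}_\delta}^2+\abs y^2 .
\end{align*}
Lemmas \ref{slope} and \ref{weighted} give $\norm\eta_{3/2}\ls\norm z_{X_0}\ls\norm z_{X_1}$.

The forcing terms lie in $Y_0=\T^*$ or in the smaller space $Y_1$ of functionals
\begin{equation}\label{Y1}
\br{G,w}=\int_\Omega f\cdot w+\int_{\p\Omega}h\cdot w+[c,w_\Sigma]_\ell,\qquad(f,h,c)\in W^0_\delta(\Omega)\times W^{1/2}_\delta(\p\Omega)\times\R^2 .
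\end{equation}
We give $Y_1$ the quotient Hilbert norm. Since $f$ and $h$ are in $L^q$, we have $Y_1\hookrightarrow Y_0$.

A \emph{pair} consists of two Banach spaces, the first continuously embedded in the second. Besides $\mathbf X=(X_1,X_0)$ and $\mathbf Y=(Y_1,Y_0)$ we use
\[
\mathbf A=(W^2_\delta,H^1),\qquad\mathbf B=(W^1_\delta,L^2),\qquad\mathbf C=(W^0_\delta,L^q)
\]
on $\Omega$, and $\mathbf Z=(W^{3/2}_\delta,Z)$ on $I$. A \emph{map of pairs} is a bounded linear map between the second spaces that restricts to a bounded map between the first. The maps from $\mathbf X$ to $\mathbf Y$ form a Banach space $\mathscr L(\mathbf X,\mathbf Y)$, and likewise for any two pairs.

\begin{lem}\label{forcing}
The formula
\begin{equation}\label{functional}
\br{G,w}=\int_\Omega\big(F^1:\nabla w+F^2\cdot w\big)+\int_{\Sigma_s}F^3\cdot w+\int_IF^4w_\Sigma'+[F^5,w_\Sigma]_\ell
\end{equation}
defines a map of pairs $(F^1,\dots,F^5)\mapsto G$ from $\mathbf B\times\mathbf C\times\mathbf A\times\mathbf Z\times\R^2$ to $\mathbf Y$.
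\end{lem}

\begin{proof}
The bound in $Y_0$ follows from the Sobolev and trace inequalities and the definition of $Z$. For the bound in $Y_1$, integrate by parts in the $F^1$ and $F^4$ terms. This gives \eqref{Y1} with
\[
f=F^2-\diverge F^1,\qquad h=F^1\nu+1_{\Sigma_s}F^3-1_\Sigma(F^4)'\nu,\qquad c(\pm\ell)=F^5(\pm\ell)\pm\kappa^{-1}F^4(\pm\ell).
\]
By Lemma \ref{weighted} these lie in the required spaces.
\end{proof}

Finally, let $b=\sigma\fa'(\zeta_0')=\sigma(1+\abs{\zeta_0'}^2)^{-3/2}$ and define
\[
\pp{v,w}=\frac\mu2\int_\Omega\sg v:\sg w+\beta\int_{\Sigma_s}v\cdot w,\qquad(\eta,\theta)_{1,\Sigma}=\int_I\big(g\eta\theta+b\eta'\theta'\big).
\]
No nonzero rigid motion vanishes on $\Sigma_s$, so Korn's inequality gives $\norm v_1^2\ls\pp{v,v}$. The linearized operator is
\begin{equation}\label{L_def}
\br{\LL z,w}=\pp{v,w}-\int_\Omega p\diverge w+(\eta,w_\Sigma)_{1,\Sigma}+[y,w_\Sigma]_\ell,\qquad w\in\T .
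\end{equation}
By \eqref{Z_mult} it is bounded from $X_0$ to $Y_0$.

\subsection{Formulation}

Let $M=J^{-1}\nabla\Phi$ and write $u=Mv$. Direct computation gives $\p_j(J\A_{ij})=0$ in $\Omega$, $J\A\N_0=\N$ on $\Sigma$, and $\A\nu=\nu$ on $\Sigma_s$. Since $M^{-1}=J\A^T$, it follows that
\[
J\diverge_\A(Mw)=\diverge w,\qquad Mw\cdot\N=w_\Sigma\text{ on }\Sigma,\qquad JMw\cdot\nu=w\cdot\nu\text{ on }\Sigma_s .
\]
Moreover $Mw=w$ on $\Sigma_s$ if $w$ is tangent there. The kinematic equations in \eqref{geometric} thus become linear:
\begin{equation}\label{constraints}
z\text{ satisfies \eqref{static}},\qquad\dt\eta=v_\Sigma,\qquad\dt(\eta|_{\p I})=y .
\end{equation}
Multiply the first equation of \eqref{geometric} by $JMw$ with $w\in\T$, and integrate by parts in $\Omega$ and then in $I$. The remaining boundary conditions give
\begin{multline}\label{weak}
\int_\Omega\Big(\frac\mu2J\,\sg_\A(Mv):\sg_\A(Mw)-p\diverge w\Big)+\beta\int_{\Sigma_s}Jv\cdot w\\
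+\int_I\big(g\eta w_\Sigma+\CC(\eta)w_\Sigma'\big)+\kappa^{-1}[\sw(y),w_\Sigma]_\ell=0 .
\end{multline}
Conversely, for $z(t)\in X_1$ the equations \eqref{constraints} and \eqref{weak} imply \eqref{geometric}. To see this, undo the integrations by parts, first for compactly supported $w$, then for $w$ vanishing near the corners, and then for general $w$. Outside $\overline{\Omega'}$ the slip condition is understood in this weak sense.

Put $\mathsf T=\mu J\,(\sg_\A(Mv))\A$, so that the viscous term in \eqref{weak} is $\int_\Omega\mathsf T:\nabla(Mw)$. Then \eqref{weak} reads
\begin{equation}\label{abstract}
\LL z=Q(z),
\end{equation}
where $-Q(z)$ is the functional \eqref{functional} with
\begin{equation}\label{F_def}
\begin{gathered}
F^1=M^T\mathsf T-\mu\sg v,\qquad F^2_l=\mathsf T_{ij}\p_jM_{il},\qquad F^3=\beta(J-1)v,\\
F^4=\CC(\eta)-b\eta',\qquad F^5=\kappa^{-1}\sw(y)-y .
\end{gathered}
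\end{equation}

\section{Basic estimates}\label{sec_basic}

We use the Bogovski\u\i\ operator $\mathcal B$ of the Lipschitz domain $\Omega$ \cite[Section III.3]{Galdi}. It is a bounded linear map from the mean-zero functions in $L^2(\Omega)$ to $H^1_0(\Omega;\R^2)$ with $\diverge\mathcal Bf=f$. Note that $\int_\Omega\diverge\Gamma\theta=\int_I\theta$. For $\theta\in H^{1/2}(I)$ of mean zero we may therefore set
\[
\Gamma_0\theta=\Gamma\theta-\mathcal B\diverge\Gamma\theta .
\]
This field is divergence free and tangent to $\Sigma_s$. It satisfies $(\Gamma_0\theta)_\Sigma=\theta$ and $\norm{\Gamma_0\theta}_1\ls\norm\theta_{1/2}$.

\subsection{The pressure and $\eta$ estimates}

\begin{thm}\label{weak_est}
Let $z\in H^1(\Omega;\R^2)\times L^2(\Omega)\times H^1(I)\times\R^2$ satisfy \eqref{static}, and suppose that $\LL z\in Y_0$. Then $z\in X_0$ and
\[
\norm z_{X_0}\ls\norm{v_\Sigma}_{1/2}+\abs y+\norm{\LL z}_{Y_0}.
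\]
\end{thm}

\begin{proof}
Call the right side $\Lambda$, and let $p_\Omega$ be the mean of $p$. We use three test functions in \eqref{L_def}. The field $w=v-\Gamma_0v_\Sigma$ has $\diverge w=0$ and $w_\Sigma=0$, and it gives $\norm v_1\ls\Lambda$. Next, $w=\mathcal B(p-p_\Omega)$ gives $\norm{p-p_\Omega}_0\ls\Lambda$. Finally, $w=\Gamma\theta$ gives
\[
\Big|(\eta,\theta)_{1,\Sigma}-p_\Omega\int_I\theta\Big|\ls\Lambda\norm\theta_*\qquad\text{for all }\theta\in H^1(I).
\]
The choices $\theta=\eta$ and $\theta=1$ show that $\norm\eta_1+\abs{p_\Omega}\ls\Lambda$. The same inequality now says that $\norm{b\eta'}_Z\ls\Lambda$, and \eqref{Z_mult} removes the factor $b$.
\end{proof}

\subsection{The energy estimate}

Consider the linear evolution problem
\begin{equation}\label{linear}
\LL z=G,\qquad\dt\eta=v_\Sigma,\qquad\dt(\eta|_{\p I})=y .
\end{equation}
If $\dt\eta\in L^2_{\rm loc}(H^1)$, then $v$ is a test function and $y=v_\Sigma|_{\p I}$. Hence
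\begin{equation}\label{energy_id}
\frac12\frac d{dt}(\eta,\eta)_{1,\Sigma}+\pp{v,v}+[y]_\ell^2\le C\norm G_{Y_0}\big(\norm v_1+\abs y\big).
\end{equation}
By Korn's inequality and Theorem \ref{weak_est}, \eqref{energy_id} implies that
\begin{equation}\label{energy_ineq}
\frac d{dt}(\eta,\eta)_{1,\Sigma}+\lambda(\eta,\eta)_{1,\Sigma}+\lambda\norm z_{X_0}^2\le C\norm G_{Y_0}^2
\end{equation}
for a universal $\lambda>0$, which we now fix. We write $L^2_\lambda$ for $L^2((0,\infty),e^{\lambda t}dt)$.

\begin{thm}\label{linear_weak}
Let $G\in L^2_\lambda(Y_0)$ and $\theta\in\oH^1$. Then \eqref{linear} has a solution that depends linearly on $(G,\theta)$, with $\eta\in C([0,\infty);\oH^1)$, $\eta(0)=\theta$, and
\[
\sup_{t\ge0}e^{\lambda t}\norm{\eta(t)}_1^2+\norm z_{L^2_\lambda(X_0)}^2\ls\norm\theta_1^2+\norm G_{L^2_\lambda(Y_0)}^2 .
\]
\end{thm}

\begin{proof}
We use the standard existence theorem for symmetric parabolic problems \cite[Th\'eor\`eme 3.6 and Lemme 3.3]{Brezis}. Let $V\hookrightarrow H$ be a dense embedding of Hilbert spaces. Let $a$ be a symmetric nonnegative form such that $a(w,w)+\norm w_H^2$ is equivalent to $\norm w_V^2$. Then for $U_0\in V$ and $G\in L^2_{\rm loc}([0,\infty);H^*)$ there is a unique $U\in C([0,\infty);V)\cap H^1_{\rm loc}([0,\infty);H)$ with $U(0)=U_0$ and
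\begin{equation}\label{parabolic}
(\dt U,w)_H+a(U,w)=\br{G,w}\qquad\text{for all }w\in V .
\end{equation}
Moreover $a(U,U)$ is absolutely continuous, and $\frac12\frac d{dt}a(U,U)+\norm{\dt U}_H^2=\br{G,\dt U}$.

Take $V=\{w\in\T:\diverge w=0\}$ with $\norm w_V^2=\norm w_1^2+\norm{w_\Sigma}_1^2$, and $a(U,w)=(U_\Sigma,w_\Sigma)_{1,\Sigma}$. Embed $V$ in $H^1\times\R^2$ by $w\mapsto(w,w_\Sigma|_{\p I})$. Let $H$ be its closure, with $\norm{(v,y)}_H^2=\pp{v,v}+[y]_\ell^2$. Every element of $Y_0$ defines an element of $H^*$.

Solve \eqref{parabolic} with $U_0=\Gamma_0\theta$, and put $(v,y)=\dt U$ and $\eta=U_\Sigma$. Then \eqref{energy_id} and the last two equations of \eqref{linear} hold. The first equation holds on divergence-free test functions.

The map $\diverge:\T\to L^2(\Omega)$ has the bounded right inverse
\[
f\mapsto c\,\Gamma1+\mathcal B(f-c\diverge\Gamma1),\qquad c=\frac1{2\ell}\int_\Omega f,
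\]
and $w_\Sigma$ is constant for $w$ in its range. The Riesz theorem therefore gives a unique $p(t)\in L^2(\Omega)$ such that $\LL z=G$ on all of $\T$. Now Theorem \ref{weak_est} applies, so \eqref{energy_ineq} holds. Multiply it by $e^{\lambda t}$ and integrate.
\end{proof}

\section{Elliptic theory for the Stokes problem}\label{sec_elliptic}

\subsection{The Dirichlet problem}

\begin{lem}\label{dirichlet}
Let $\varphi\in H^1_0(\Omega)$.
\begin{enumerate}
\item If $0\le a<\pi/\omega$ and $\Delta\varphi=f+\diverge F$, then
\[
\norm{d^{-a}\nabla\varphi}_0+\norm{d^{-a-1}\varphi}_0\le C_a\big(\norm{d^{1-a}f}_0+\norm{d^{-a}F}_0\big).
\]
\item We have $\norm\varphi_2\ls\norm{\Delta\varphi}_0$. The functions that vanish near the corners are dense in $H^2\cap H^1_0$.
\item If $\varphi$ vanishes on a fixed neighborhood of the irregular wall points, then $\norm\varphi_{W^3_\delta}\ls\norm{\Delta\varphi}_{W^1_\delta}$.
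\end{enumerate}
In each estimate the left side is finite whenever the right side is.
\end{lem}

\begin{proof}
Choose $\omega'\in(\omega,\pi)$ with $a\omega'<\pi$. Choose $R$ so small that each of the two parts of $\Omega\cap\{d<R\}$ lies in a sector of opening $\omega'$ at its corner. Wirtinger's inequality on circular arcs gives
\begin{equation}\label{wirtinger}
\int_{\{d<R\}}\frac{h^2}{d^2}\le\Big(\frac{\omega'}\pi\Big)^2\int_\Omega\abs{\nabla h}^2\qquad\text{for }h\in H^1_0(\Omega).
\end{equation}
With Poincar\'e's inequality this also gives $\norm{h/d}_0\le C_a\norm{\nabla h}_0$.

For $0<\epsilon<R$ let $\rho=\max\{\epsilon,\min\{d,R\}\}$ and $h=\rho^{-a}\varphi$. Then
\[
\nabla\varphi\cdot\nabla(\rho^{-a}h)=\abs{\nabla h}^2-a^2h^2\rho^{-2}\abs{\nabla\rho}^2,
\qquad\rho^{-1}\abs{\nabla\rho}\le d^{-1}1_{\{d<R\}} .
\]
Testing the equation with $\rho^{-a}h$ and using \eqref{wirtinger}, we obtain
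\[
\Big(1-\Big(\frac{a\omega'}\pi\Big)^2\Big)\norm{\nabla h}_0^2\le C_a\big(\norm{d^{1-a}f}_0+\norm{d^{-a}F}_0\big)\norm{\nabla h}_0 .
\]
This bounds $\rho^{-a}\nabla\varphi$ and $\rho^{-a}\varphi/d$ in $L^2$ uniformly in $\epsilon$. Letting $\epsilon\to0$ proves (1).

For small $r$, the sets $\Omega\cap\{r/2<d<4r\}$ have uniformly smooth sides after dilation by $1/r$. The local boundary estimate for the Laplacian therefore gives, for $j=2,3$,
\[
r^j\norm{\nabla^j\varphi}_{L^2(r<d<2r)}\ls\norm\varphi_{L^2(r/2<d<4r)}+\sum_{i=0}^{j-2}r^{i+2}\norm{\nabla^i\Delta\varphi}_{L^2(r/2<d<4r)} .
\]
Multiply by $r^{-a-1}$, square, sum over dyadic $r$, and use (1) with $F=0$. On a neighborhood $O$ of the corners we get
\begin{equation}\label{dyadic}
\norm{d^{j-a-1}\nabla^j\varphi}_{L^2(O)}\le C_a\sum_{i=0}^{j-2}\norm{d^{i+1-a}\nabla^i\Delta\varphi}_0 .
\end{equation}
Away from the corners the usual $H^2$ estimate applies. So does the usual $H^3$ estimate where the wall is $C^3$, and Lemma \ref{rough}(2) extends it to all regular points.

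For (2), take $j=2$ and $a=1$, which is allowed because $\omega<\pi$. By (1) we also have $d^{-2}\varphi,d^{-1}\nabla\varphi\in L^2$. Hence cutting $\varphi$ off at distance $\epsilon$ from the corners gives approximations that converge in $H^2$.

For (3), take $j=3$ and $a=2-\delta$, which is allowed because $\delta>\delta_\omega$. By Hardy's inequality \eqref{hardy}, the right side of \eqref{dyadic} is $\ls\norm{\Delta\varphi}_{W^1_\delta}$.
\end{proof}

Let $\nabla^\perp=(-\p_2,\p_1)$, and let $k$ be the curvature of $\p\Omega$ away from the corners, positive on convex parts. On a bounded $C^2$ domain, every $\varphi\in H^2\cap H^1_0$ satisfies the classical identity
\[
\int\big(\abs{\Delta\varphi}^2-\abs{\nabla^2\varphi}^2\big)=\oint k\,\abs{\p_\nu\varphi}^2,
\]
see \cite[Theorem 3.1.1.1]{Grisvard}. By the density statement in Lemma \ref{dirichlet}(2), it also holds on $\Omega$. Since $\frac12\abs{\sg\nabla^\perp\varphi}^2=2\abs{\nabla^2\varphi}^2-\abs{\Delta\varphi}^2$, polarization gives
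\begin{equation}\label{plate}
\frac12\int_\Omega\sg\nabla^\perp\psi:\sg\nabla^\perp\varphi=\int_\Omega\Delta\psi\,\Delta\varphi-2\int_{\p\Omega}k\,\p_\nu\psi\,\p_\nu\varphi\qquad\text{for }\psi,\varphi\in H^2\cap H^1_0 .
\end{equation}

\subsection{The Stokes problem in $\Omega$}

\begin{thm}\label{strong_est}
Let $z\in X_0$, $v_\Sigma\in H^{3/2}(I)$ and $\LL z\in Y_1$. Then $z\in X_1$ and
\[
\norm z_{X_1}\ls\norm{v_\Sigma}_{3/2}+\abs y+\norm{\LL z}_{Y_1}.
\]
\end{thm}

\begin{proof}
Call the right side $\Lambda$. Theorem \ref{weak_est} gives $\norm z_{X_0}\ls\Lambda$.

\emph{Step 1 -- The stream function.}
The field $v$ is divergence free and has no flux through any component of $\p\Omega$. Hence $v=\nabla^\perp\Psi$ with $\norm\Psi_2\ls\Lambda$. The function $\Psi$ is continuous on $\bar\Omega$ and locally constant on $\Sigma_s$. Also $(\Psi|_\Sigma)'=v_\Sigma$, so $\Psi|_\Sigma$ has an extension $K$ with $\norm K_3\ls\Lambda$.

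We construct $\Psi_*$ with the same boundary values as $\Psi$ and with $\norm{\Psi_*}_{W^3_\delta}\ls\Lambda$. By a partition of unity it suffices to work locally. Away from the corners we take $K$ or a constant. Near a corner, let $K_1(\xi_1,\xi_2)$ be the first-order Taylor polynomial of $K$ at the corner, and take
\[
\Psi_*=K_1(\xi_1,0)+\Theta\,(K-K_1).
\]
By \eqref{Theta} this has the right boundary values. It lies in $W^3_\delta$ provided that $d^{\delta-j}\nabla^{3-j}(K-K_1)\in L^2$ for $0\le j\le3$. This is clear for $j=0$, it follows from \eqref{hardy} for $j=1$, and it follows from $H^3\hookrightarrow C^{1,1-\delta/2}$ for $j=2,3$.

Set $\psi=\Psi-\Psi_*\in H^2\cap H^1_0$.

\emph{Step 2 -- The vorticity.}
By Lemma \ref{forcing}, the functional
\[
w\mapsto\br{\LL z,w}-\mu\int_\Omega\sg\nabla^\perp\Psi_*:\nabla w-\beta\int_{\Sigma_s}v\cdot w
\]
has the form \eqref{Y1}, with coefficients $(\tilde f,\tilde h,\tilde c)$ of norm $\ls\Lambda$. Let $\varphi\in H^2\cap H^1_0$ and $w=\nabla^\perp\varphi$. Then $\diverge w=0$, and $w=\p_\nu\varphi\,\tau$ on $\p\Omega$. In particular $w_\Sigma=0$. From \eqref{L_def} and \eqref{plate} we get
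\begin{equation}\label{vorticity}
\mu\int_\Omega\Delta\psi\,\Delta\varphi=\int_\Omega\tilde f\cdot\nabla^\perp\varphi+\int_{\p\Omega}s\,\p_\nu\varphi,\qquad s=\tilde h\cdot\tau+2\mu k\,\p_\nu\psi .
\end{equation}

Fix a smooth cutoff $\chi$ that equals $1$ on $\Omega'$ and vanishes near the irregular points. We claim that $\chi s$ is the trace of some $\bar s$ with $\norm{\bar s}_{W^1_\delta}\ls\Lambda$. For the term $\tilde h\cdot\tau$ this is Lemma \ref{weighted}(2). The same lemma handles $k\,\p_\nu\psi$ wherever the boundary arcs are $C^3$, in particular on $\{x_2>0\}$. At the remaining regular points we use Lemma \ref{rough}(1).

Replace $\varphi$ by $\chi\varphi$ in \eqref{vorticity}, and apply Green's formula to $\int_{\p\Omega}\bar s\,\p_\nu\varphi$. With $\varpi=\mu\chi\Delta\psi-\bar s\in L^2$, the result is
\[
\int_\Omega\varpi\,\Delta\varphi=\int_\Omega\Big(\tilde f\cdot\nabla^\perp(\chi\varphi)+\nabla\bar s\cdot\nabla\varphi-\mu\Delta\psi\,(2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi)\Big).
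\]
The right side is at most $C\Lambda\norm{d^{-\delta}\nabla\varphi}_0$ in absolute value.

Given $F\in C_c^\infty(\Omega;\R^2)$, let $\varphi\in H^1_0$ solve $\Delta\varphi=\diverge F$. By Lemma \ref{dirichlet}(2) it lies in $H^2$. Lemma \ref{dirichlet}(1) with $a=\delta$ then gives
\[
\Big|\int_\Omega\varpi\diverge F\Big|\ls\Lambda\norm{d^{-\delta}F}_0 .
\]
Thus $\norm{d^\delta\nabla\varpi}_0\ls\Lambda$, and so $\norm{\Delta(\chi\psi)}_{W^1_\delta}\ls\Lambda$. Lemma \ref{dirichlet}(3) yields $\norm{\chi\psi}_{W^3_\delta}\ls\Lambda$. Therefore $\norm v_{W^2_\delta(\Omega')}\ls\Lambda$.

\emph{Step 3 -- The pressure and the surface.}
Write $\LL z$ in the form \eqref{Y1} with coefficients of norm $\ls\Lambda$. Compactly supported test functions give $\nabla p=f+\mu\Delta v$, so $\norm p_{W^1_\delta(\Omega')}\ls\Lambda$. Next take $w=\theta(x_1)\phi(x_2)\zeta_0(x_1)^{-1}e_2$ with $\theta\in C_c^\infty(I)$, and integrate by parts. We find that
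\[
g\eta-(b\eta')'=\abs{\N_0}\,(S(p,v)\nu+h)\cdot e_2\qquad\text{in }I .
\]
Since $\norm\eta_{3/2}\ls\Lambda$, this gives $\norm{\eta''}_{W^{1/2}_\delta}\ls\Lambda$. Lemma \ref{extension} then gives $\norm\eta_{W^{5/2}_\delta}\ls\Lambda$.
\end{proof}

\section{Nonlinear terms}\label{sec_nonlin}

\subsection{A chain rule}

In this subsection $\mathbf X$ and $\mathbf Y$ are arbitrary pairs. Let $\HH(\mathbf X)$ be the space with the norm
\[
\norm z_{\HH(\mathbf X)}^2=\int_0^\infty e^{\lambda t}\big(\norm z_{X_1}^2+\norm{\dt z}_{X_1}^2+\norm{\dt^2z}_{X_0}^2\big)\,dt .
\]
The Sobolev inequality in $t$ gives
\begin{equation}\label{sup}
\sup_{t\ge0}e^{\lambda t}\big(\norm z_{X_1}^2+\norm{\dt z}_{X_0}^2\big)\ls\norm z_{\HH(\mathbf X)}^2 .
\end{equation}

\begin{dfn}
A differentiable map $Q$ from an open subset of $X_1$ to $Y_1$ is \emph{admissible} if its derivatives extend to operators $DQ(z)\in\mathscr L(\mathbf X,\mathbf Y)$, and $z\mapsto DQ(z)$ is $C^1$ from $X_1$ to $\mathscr L(\mathbf X,\mathbf Y)$.
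\end{dfn}

Constants, maps of pairs, and $C^2$ maps between Euclidean spaces are admissible. By the chain rule, so are sums, tuples and compositions of admissible maps.

For pairs of function spaces, write $\mathbf X\cdot\tilde{\mathbf X}\subset\mathbf Y$ if multiplication is bounded as a map
\[
X_1\times\tilde X_1\to Y_1,\qquad X_1\times\tilde X_0\to Y_0,\qquad X_0\times\tilde X_1\to Y_0 .
\]
In that case multiplication is admissible, by the Leibniz rule. Suppose also that $\mathbf X\cdot\mathbf X\subset\mathbf X$ and $1\in X_1$. If $h$ is analytic near $0$, then $f\mapsto h(f)$ is admissible near $0\in X_1$. Indeed, the power series converges in the algebra $X_1$, and the derivative is multiplication by $h'(f)\in X_1$.

\begin{lem}\label{chain}
Let $Q$ be admissible near $0$, with $Q(0)=0$ and $DQ(0)=0$. If $\epsilon$ is small and $\norm z_{X_1},\norm{\tilde z}_{X_1}\le\epsilon$, then
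\begin{equation}\label{lipschitz}
\begin{aligned}
\norm{DQ(z)-DQ(\tilde z)}_{\mathscr L(\mathbf X,\mathbf Y)}&\ls\norm{z-\tilde z}_{X_1},\\
\norm{Q(z)-Q(\tilde z)}_{Y_i}&\ls\epsilon\norm{z-\tilde z}_{X_i}\qquad(i=0,1).
\end{aligned}
\end{equation}
For all small $z\in\HH(\mathbf X)$ we have
\begin{equation}\label{quadratic}
\norm{Q(z)}_{\HH(\mathbf Y)}\ls\norm z_{\HH(\mathbf X)}^2 .
\end{equation}
\end{lem}

\begin{proof}
The derivative of $DQ$ is bounded near $0$, and \eqref{lipschitz} follows by integration along segments. For a curve $z(t)$ we have
\[
\dt Q(z)=DQ(z)\dt z,\qquad\dt^2Q(z)=DQ(z)\dt^2z+\dt[DQ(z)]\,\dt z .
\]
Hence
\begin{align*}
\norm{\dt^jQ(z)}_{Y_1}&\ls\norm z_{X_1}\norm{\dt^jz}_{X_1}\qquad(j=0,1),\\
\norm{\dt^2Q(z)}_{Y_0}&\ls\norm z_{X_1}\norm{\dt^2z}_{X_0}+\norm{\dt z}_{X_0}\norm{\dt z}_{X_1}.
\end{align*}
In each product, bound the first factor by \eqref{sup} and the second in $L^2_\lambda$.
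\end{proof}

\subsection{The nonlinearity $Q$}

We return to the pairs of Section \ref{sec_weak}. Lemma \ref{products} gives the table
\begin{equation}\label{table}
\mathbf A\cdot\mathbf A\subset\mathbf A,\qquad\mathbf A\cdot\mathbf B\subset\mathbf B,\qquad\mathbf B\cdot\mathbf B\subset\mathbf C,\qquad\mathbf Z\cdot\mathbf Z\subset\mathbf Z .
\end{equation}

\begin{prop}\label{Q_prop}
The map $Q$ in \eqref{abstract} satisfies the hypotheses of Lemma \ref{chain}. So does the map $z\mapsto(M-\Id)v$ from $\mathbf X$ to $\mathbf A$. On a small closed ball of $X_1$, the map $Q$ is weakly sequentially continuous into $Y_1$.
\end{prop}

\begin{proof}
Let $\chi_0(x_2)$ be a cutoff that equals $1$ for $x_2\ge m/4$ and is supported in $x_2>m/8$. Since $\Phi$ is the identity for $x_2\le m/4$, we may replace $v$ by $\chi_0v$ in $F^1,F^2,F^3$ and in $(M-\Id)v$.

By Lemma \ref{extension}, $z\mapsto(\chi_0v,\nabla\Gamma\eta)$ is a map of pairs into $\mathbf A$. Also $\nabla:\mathbf A\to\mathbf B$ is a map of pairs. The entries of $M$ and $\A$ are polynomials in $\nabla\Gamma\eta$ and $J^{-1}=(1+\p_2(\Gamma\eta)_2)^{-1}$. By \eqref{table}, the following are therefore admissible: $M$, $\A$, $F^3$ and $(M-\Id)v$ with values in $\mathbf A$; then $\mathsf T$ and $F^1$ with values in $\mathbf B$; and then $F^2$ with values in $\mathbf C$. For later use, note that the only weak norm of $\eta$ needed so far is $\norm\eta_{3/2}$.

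Next, $z\mapsto\eta'$ is a map of pairs into $\mathbf Z$, and
\[
\fa(\zeta_0'+\eta')=\frac{\zeta_0'+\eta'}{(1+\abs{\zeta_0'}^2)^{1/2}}\Big(1+\frac{2\zeta_0'\eta'+\abs{\eta'}^2}{1+\abs{\zeta_0'}^2}\Big)^{-1/2}.
\]
So $F^4$ is admissible with values in $\mathbf Z$. The term $F^5$ is admissible because $\sw\in C^2$. All the $F^i$, and $(M-\Id)v$, vanish at $z=0$ together with their first derivatives. Lemma \ref{forcing} completes the proof of the first two claims.

Suppose that $z_n\rightharpoonup z$ in a small ball of $X_1$. Then $y_n\to y$. The sequences $\chi_0v_n$, $\nabla(\chi_0v_n)$, $\nabla\Gamma\eta_n$, $\nabla^2\Gamma\eta_n$ and $\eta_n'$ converge weakly in $W^{1,q}$, and hence in measure by Rellich's theorem. Thus $F^i(z_n)\to F^i(z)$ in measure. Each sequence $F^i(z_n)$ is bounded in the first space of its pair, which is a Hilbert space, so it converges weakly there. Lemma \ref{forcing} gives $Q(z_n)\rightharpoonup Q(z)$ in $Y_1$.
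\end{proof}

\section{Proof of the main results}\label{sec_main}

\subsection{The linear problem}

\begin{thm}\label{linear_strong}
There is a linear map $\mathcal S$ on $\HH(\mathbf Y)\times\oH^1$ such that $z=\mathcal S(G,\theta)$ solves \eqref{linear}, $\dt^2\eta\in C([0,\infty);\oH^1)$, $\dt^2\eta(0)=\theta$, and
\begin{equation}\label{S_est}
\sup_{t\ge0}e^{\lambda t/2}\norm{\dt^2\eta(t)}_1+\norm z_{\HH(\mathbf X)}\ls\norm\theta_1+\norm G_{\HH(\mathbf Y)} .
\end{equation}
\end{thm}

\begin{proof}
The operator $\mathcal If(t)=-\int_t^\infty f$ is bounded on $L^2_\lambda$ by Young's convolution inequality. We have $\dt\mathcal If=f$, and $\mathcal I\dt f=f$ whenever $f,\dt f\in L^2_\lambda$. Hence, if $z\in L^2_\lambda(X_0)$ solves \eqref{linear} with right side $G$, then $\mathcal Iz$ solves it with right side $\mathcal IG$.

Let $\hat z$ be the solution from Theorem \ref{linear_weak} with data $(\dt^2G,\theta)$, and put $z=\mathcal I^2\hat z$. Then $z$ solves \eqref{linear} and $\dt^2z=\hat z$. The right side of \eqref{S_est} bounds the supremum on the left, as well as the norms of $z,\dt z,\dt^2z$ in $L^2_\lambda(X_0)$. For $j=0,1$ we have $\dt^jv_\Sigma=\dt^{j+1}\eta$, so Theorem \ref{strong_est} gives
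\[
\norm{\dt^jz}_{X_1}\ls\norm{\dt^{j+1}z}_{X_0}+\norm{\dt^jz}_{X_0}+\norm{\dt^jG}_{Y_1}.
\]
This proves \eqref{S_est}.
\end{proof}

\subsection{Global existence and decay}

\begin{proof}[Proof of Theorem \ref{main_gwp}]
We use a superscript $(j)$ for the prescribed value of a $j$th time derivative at $t=0$. Compatibility gives $\eta^{(2)}=v^{(1)}_\Sigma$, and so $\eta^{(2)}\in\oH^1$.

\emph{Step 1 -- The fixed point.}
By \eqref{S_est} and \eqref{quadratic}, the map $\mathcal K(z)=\mathcal S(Q(z),\eta^{(2)})$ satisfies
\[
\norm{\mathcal K(z)}_{\HH(\mathbf X)}\le C_0\big(\norm{\eta^{(2)}}_1+\norm z_{\HH(\mathbf X)}^2\big)
\]
for small $z$. If $\gamma$ is small, then $\mathcal K$ maps the closed ball of radius $2C_0\norm{\eta^{(2)}}_1$ into itself.

Suppose that $z_n\rightharpoonup z$ in this ball. By \eqref{sup}, $z_n(t)\rightharpoonup z(t)$ in $X_1$ for every $t$. Proposition \ref{Q_prop} gives $Q(z_n(t))\rightharpoonup Q(z(t))$ in $Y_1$. Since $Q(z_n)$ is bounded in $\HH(\mathbf Y)$, it converges weakly there to $Q(z)$. Hence $\mathcal K(z_n)\rightharpoonup\mathcal K(z)$.

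A closed ball in a separable Hilbert space is compact and metrizable in the weak topology. The Schauder--Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. So there is a $z$ in the ball with $\mathcal K(z)=z$. It solves \eqref{constraints} and \eqref{abstract}, and
\begin{equation}\label{z_bound}
\sup_{t\ge0}e^{\lambda t}\norm{\dt^2\eta}_1^2+\norm z_{\HH(\mathbf X)}^2\ls\norm{\eta^{(2)}}_1^2\le\E(0).
\end{equation}

\emph{Step 2 -- The estimate.}
The field $\Gamma\eta$ is small in $W^3_\delta\hookrightarrow C^1(\bar\Omega)$. Hence $\Phi$ is a $C^1$ diffeomorphism, $\zeta>0$, and $\zeta(\pm\ell)<L$. With $u=Mv$, the triple $(u,p,\eta)$ solves \eqref{geometric}. Proposition \ref{Q_prop} and \eqref{quadratic} give $\norm{u-v}_{\HH(\mathbf A)}\ls\norm z_{\HH(\mathbf X)}^2$. Moreover
\[
\dt^{j+1}(\eta|_{\p I})=\dt^jy,\qquad\norm{\dt^3\eta}_{W^{1/2}_\delta}=\norm{\dt^2v_\Sigma}_{W^{1/2}_\delta}\ls\norm{\dt^2v}_1 .
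\]
With these facts, \eqref{z_bound} controls every term of $\int_0^\infty e^{\lambda t}\D$. Together with \eqref{sup} it controls every term of $\sup e^{\lambda t}\E$. This proves \eqref{main_est} with $T=\infty$.

\emph{Step 3 -- The initial data.}
The data determine $z^{(0)}$ and $z^{(1)}$ through $v=M^{-1}u$, $y=\dt\eta|_{\p I}$, and the formal time derivatives of these relations. The matrix $M^{-1}-\Id$ is linear in $\nabla\Gamma\eta$. Hence \eqref{table} gives
\[
\norm{z^{(0)}}_{X_1}+\norm{v^{(1)}}_1+\norm{p^{(1)}}_0+\norm{\eta^{(1)}}_{3/2}+\abs{y^{(1)}}\ls\sqrt\gamma .
\]

We also need $\p_1\eta^{(1)}\in Z$. The time derivative of \eqref{weak} at $t=0$ contains the term
\[
\int_Ic\,\p_1\eta^{(1)}\,w_\Sigma',\qquad c=\sigma\big(1+\abs{\zeta_0'+\p_1\eta^{(0)}}^2\big)^{-3/2}.
\]
All its other terms are bounded by $C\sqrt\gamma\norm w_\T$, because they involve $\eta^{(1)}$ only through $\norm{\eta^{(1)}}_{3/2}$, as noted in the proof of Proposition \ref{Q_prop}. Taking $w=\Gamma\theta$ gives $\norm{c\,\p_1\eta^{(1)}}_Z\ls\sqrt\gamma$. Since $1/c$ is bounded in $W^{1,q}$, \eqref{Z_mult} gives $\norm{z^{(1)}}_{X_0}\ls\sqrt\gamma$.

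Compatibility now says that
\[
\LL z^{(0)}=Q(z^{(0)}),\qquad\LL z^{(1)}=DQ(z^{(0)})z^{(1)},\qquad v^{(j)}_\Sigma=\eta^{(j+1)},\qquad y^{(j)}=\eta^{(j+1)}|_{\p I}
\]
for $j=0,1$. The values $z(0)$ and $\dt z(0)$ satisfy the same equations and bounds, with the same $\eta^{(2)}$. Put
\[
r_0=\norm{z(0)-z^{(0)}}_{X_1},\qquad r_1=\norm{\dt z(0)-z^{(1)}}_{X_0}.
\]
Apply Theorem \ref{strong_est} to the first difference and Theorem \ref{weak_est} to the second. With \eqref{lipschitz} this gives
\[
r_0\ls r_1+\sqrt\gamma\,r_0,\qquad r_1\ls\sqrt\gamma\,(r_0+r_1).
\]
For small $\gamma$ it follows that $r_0=r_1=0$. So the solution attains all of the data.

\emph{Step 4 -- Uniqueness.}
Let $\tilde z$ correspond to another solution on $[0,T]$ with the same data. Its dissipation is integrable, so $\tilde z\in H^1(0,T;X_1)$, and in particular $\tilde z$ is continuous in $X_1$. Let $t_0$ be the largest time such that $\tilde z=z$ on $[0,t_0]$, and suppose that $t_0<T$. Then both solutions have $X_1$ norm $\ls\sqrt\gamma$ on some interval $[t_0,t_1]$ with $t_1>t_0$.

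The difference solves \eqref{linear} with $G=Q(z)-Q(\tilde z)$, and it is regular enough for \eqref{energy_id}. By \eqref{energy_ineq} and \eqref{lipschitz},
\[
\int_{t_0}^{t_1}\norm{z-\tilde z}_{X_0}^2\ls\gamma\int_{t_0}^{t_1}\norm{z-\tilde z}_{X_0}^2 .
\]
For small $\gamma$ this forces $\tilde z=z$ on $[t_0,t_1]$, which contradicts the choice of $t_0$.
\end{proof}

\subsection{A priori estimates}\label{sec_apriori}

\begin{proof}[Proof of Theorem \ref{main_apriori}]
Consider a solution on $[0,T]$ with $\E(0)\le\gamma$. Since $\int_0^T\D<\infty$, the corresponding $z$ is continuous in $X_1$, and $\dt z$ is continuous in $H^1\times L^2\times H^{3/2}\times\R^2$. The function $\dt^2\eta=\dt v_\Sigma$ is continuous in $H^{1/2}$ and bounded in $H^1$, so it is weakly continuous in $H^1$.

By \eqref{table}, for fixed $w\in\T$ every term in \eqref{weak} and in its time derivative is continuous at $t=0$. We may therefore let $t\to0$ in \eqref{constraints}, \eqref{weak} and their time derivatives. This shows that the initial data are compatible. By uniqueness, the solution is the restriction to $[0,T]$ of the global solution of Theorem \ref{main_gwp}, and \eqref{main_est} follows.
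\end{proof}

\appendix

\section{Weighted Sobolev spaces and product estimates}

The one-dimensional Hardy inequality along rays in the coordinates $\xi$ gives, since $\delta>0$,
\begin{equation}\label{hardy}
\norm{d^{\delta-1}f}_0\ls\norm f_{W^1_\delta},\qquad\text{and hence}\qquad\norm{d^\delta f}_1\ls\norm f_{W^1_\delta}.
\end{equation}
See also \cite[Section 7.1]{KMR}. Define $q^*>2$ by $1/q^*=1/q-1/2$.

\begin{lem}\label{weighted}
The following hold.
\begin{enumerate}
\item We have $W^j_\delta\hookrightarrow W^{j,q}(\Omega)$. In particular $W^1_\delta\hookrightarrow L^{q^*}$, $W^2_\delta\hookrightarrow H^1\cap C(\bar\Omega)$, and $W^{1/2}_\delta\hookrightarrow L^q$ on the boundary. Differentiation maps $W^{j+1/2}_\delta(I)$ to $W^{j-1/2}_\delta(I)$ for $j\ge1$, and $W^{3/2}_\delta(I)\hookrightarrow W^{1,q}(I)$.
\item A function that is Lipschitz on $\Sigma$ and on $\Sigma_s$ separately is a multiplier of $W^{1/2}_\delta(\p\Omega)$.
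\end{enumerate}
\end{lem}

\begin{proof}
Our choice of $q$ means that $d^{-\delta}\in L^{q^*}(\Omega)$, so H\"older's inequality gives the first embedding. The next three follow from the Sobolev and trace theorems. To differentiate a trace, apply $\p_1+\zeta_0'\p_2$ to an extension supported near $\Sigma$. This proves (1).

Using $\Theta$ near the corners, a function as in (2) extends to a bounded function $c$ on $\Omega$ with $\abs{\nabla c}\ls1/d$. By \eqref{hardy}, $c$ is a multiplier of $W^1_\delta$.
\end{proof}

\begin{lem}\label{products}
The four inclusions in \eqref{table} hold.
\end{lem}

\begin{proof}
We have $W^1_\delta\hookrightarrow L^{q^*}$, and $H^1\hookrightarrow L^r$ for all $r<\infty$. Hence
\[
W^1_\delta\cdot L^2\subset L^q,\qquad W^1_\delta\cdot H^1\subset L^2,\qquad W^1_\delta\cdot W^1_\delta\subset W^0_\delta ,
\]
where the third inclusion follows from the second and \eqref{hardy}. Together with $W^2_\delta\hookrightarrow L^\infty$ and the Leibniz rule, these give the first three inclusions in \eqref{table}. In particular $W^2_\delta$ is an algebra, and so is its trace space $W^{3/2}_\delta$. The latter acts on $Z$ by \eqref{Z_mult} and Lemma \ref{weighted}(1).
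\end{proof}

\section{Coefficient estimates}

\begin{lem}\label{extension}
The map $\Gamma$ is bounded from $H^{j-1/2}(I)$ to $H^j(\Omega)$ for $j=1,2,3$. If $\eta\in H^1(I)$ and $\eta''\in W^{1/2}_\delta$, then
\[
\norm\eta_{W^{5/2}_\delta}\le\norm{\Gamma\eta}_{W^3_\delta}\ls\norm\eta_1+\norm{\eta''}_{W^{1/2}_\delta}\ls\norm\eta_{W^{5/2}_\delta}.
\]
\end{lem}

\begin{proof}
The first claim follows from Plancherel's theorem. In the display, the first inequality holds by the definition of the trace norm, and the last by Lemma \ref{weighted}. To prove the middle one, let $\Lambda=\norm\eta_1+\norm{\eta''}_{W^{1/2}_\delta}$. After the shear $x_2\mapsto x_2-\zeta_0(x_1)$ we may work in
\[
\Pi=I\times(-\ell-\max\zeta_0,0),
\]
with $d$ the distance to $(\pm\ell,0)$. Choose $F$ with trace $\eta''$ on $I$ and $\norm F_{W^1_\delta(\Pi)}\ls\Lambda$. We will use the fractional Hardy inequality
\begin{equation}\label{frac_hardy}
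\norm{\abs x^{-s}f}_{L^2(\R^n)}\le C_s\norm f_{H^s(\R^n)}\qquad\text{for }0\le s<n/2 .
\end{equation}

\emph{Step 1 -- An unweighted bound.}
We show that $\norm\eta_{5/2-\delta}\ls\Lambda$. Suppose first that $\delta<1/2$. A function $F$ on a half-plane with $\abs{x_2}^\delta F,\abs{x_2}^\delta\nabla F\in L^2$ has its trace in $H^{1/2-\delta}(\R)$ \cite[Section 2.9.2]{Triebel}. Since $\abs{x_2}\le d$, this applies to our $F$ after even reflection across the vertical sides and a cutoff.

If $\delta\ge1/2$, the $W^{1,1}$ trace inequality and \eqref{hardy} give
\[
\int_Id^{2\delta-1}\abs{\eta''}^2\ls\norm{d^{2\delta-1}F^2}_{W^{1,1}(\Pi)}\ls\Lambda^2 .
\]
Then the dual of \eqref{frac_hardy}, with $n=1$ and $s=\delta-1/2$, applies. In both cases $\norm{\eta''}_{1/2-\delta}\ls\Lambda$.

\emph{Step 2 -- Third derivatives.}
Step 1 bounds $\mathcal PE\eta$ in $H^{3-\delta}(\Pi)$. Let $h=\p_1^2\mathcal PE\eta$. By harmonicity, each third derivative of $\mathcal PE\eta$ is, up to sign, a first derivative of $h$. So it suffices to bound $d^\delta\nabla h$. Plancherel's theorem, and \eqref{frac_hardy} with $n=2$ and $s=1-\delta$, give
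\[
\norm{\abs{x_2}^\delta\nabla h}_{L^2(\Pi)}+\norm{d^{\delta-1}h}_{L^2(\Pi)}\ls\norm{E\eta}_{5/2-\delta}\ls\Lambda .
\]

Let $\vartheta=(\ell-\abs{x_1}-\abs{x_2})_+\,d^{\delta-1}$. Then
\[
\vartheta\le d^\delta\le\vartheta+2\abs{x_2}^\delta,\qquad\abs{\nabla\vartheta}\ls d^{\delta-1}.
\]
Since $\eta\in H^{5/2}_{\rm loc}(I)$, the function $h$ is locally $H^1$ up to the open top side of $\Pi$, and there $h=F$. We may therefore test $\Delta h=0$ with $(\vartheta-\epsilon)_+^2(h-F)$. Letting $\epsilon\to0$ gives the Caccioppoli inequality
\[
\norm{\vartheta\nabla h}_0\ls\norm{d^\delta\nabla F}_0+\norm{d^{\delta-1}(h-F)}_0\ls\Lambda .
\]
Hence $\norm{d^\delta\nabla h}_0\ls\Lambda$.
\end{proof}

\section{Walls of class $C^2$}

The following lemma is needed only if the wall is not $C^3$.

\begin{lem}\label{rough}
Every regular wall point in $\{x_2\le0\}$ has a neighborhood $O$ with the following properties.
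\begin{enumerate}
\item The function $\psi$ in \eqref{vorticity} satisfies $\norm{k\,\p_\nu\psi}_{H^{1/2}(O\cap\p\Omega)}\ls\Lambda$.
\item Every $\varphi\in H^2\cap H^1_0(\Omega)$ satisfies $\norm\varphi_{H^3(O\cap\Omega)}\ls\norm\varphi_2+\norm{\Delta\varphi}_{W^1_\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega_0$ be a bounded $C^2$ domain that agrees with $\Omega$ in $\{x_2<3m/4\}$. Let $\vartheta(x_2)$ be a cutoff that equals $1$ for $x_2\le m/2$ and $0$ for $x_2\ge2m/3$. For $1<r<\infty$ the Laplacian is an isomorphism from $W^{2,r}\cap W^{1,r}_0(\Omega_0)$ to $L^r(\Omega_0)$ \cite[Theorem 9.15]{GiTr}.

(1) Insert $\vartheta\varphi$ in \eqref{vorticity}, where $\varphi\in H^2\cap H^1_0(\Omega_0)$. On the support of $\vartheta$, both $\tilde f$ and $s$ have $L^2$ norm $\ls\Lambda$, because $k$ is bounded. The space $W^{1,4/3}(\Omega_0)$ embeds in $L^2(\Omega_0)$ and has traces in $L^2(\p\Omega_0)$. Hence
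\[
\Big|\int\vartheta\,\Delta\psi\,\Delta\varphi\Big|\ls\Lambda\norm\varphi_{W^{2,4/3}}\ls\Lambda\norm{\Delta\varphi}_{L^{4/3}} .
\]
It follows that $\norm{\Delta(\vartheta\psi)}_{L^4}\ls\Lambda$, so $\vartheta\psi$ is bounded by $C\Lambda$ in $W^{2,4}\hookrightarrow W^{1,\infty}$. Near a regular point, both $k$ and $\p_\nu\psi$ now belong to the algebra $H^{1/2}\cap L^\infty$.

(2) We have $\Delta(\vartheta\varphi)\in H^1\hookrightarrow L^4$, so $\vartheta\varphi\in W^{2,4}$. Near a regular point, $\tau\in H^{3/2}$ extends to a nonvanishing field $\tilde\tau\in H^2$. The function $\tilde\tau\cdot\nabla\varphi$ vanishes on the wall, and locally
\[
\Delta(\tilde\tau\cdot\nabla\varphi)=\tilde\tau\cdot\nabla\Delta\varphi+2\nabla\tilde\tau:\nabla^2\varphi+\Delta\tilde\tau\cdot\nabla\varphi\in L^2 .
\]
Thus $\tilde\tau\cdot\nabla\varphi\in H^2$ and $(\nabla^2\varphi)\tilde\tau\in H^1$ locally. A symmetric $2\times2$ matrix is determined by its trace and its action on one nonzero vector. Since $H^2$ is an algebra of multipliers of $H^1$, we conclude that $\nabla^2\varphi\in H^1$ locally. Each of these steps comes with the corresponding estimate.
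\end{proof}

\end{document}
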